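\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fin}{\hfill\rule{2mm}{2mm}\medskip}

\begin{document}

\title{The Least Embedding Dimension of a Space-time with a Gauge Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An analytic space-time with an arbitrary analytic orthogonal gauge field of rank $r$ is locally embedded in a flat space of dimension $\max\{10,\lceil 5r/2+10/(r+1)\rceil\}$, in such a way that the gauge field is a block of the twisting vector. No curvature condition is needed, every admissible signature occurs, and the dimension is optimal for every $r$.
\end{abstract}

\section{Introduction}

The equations of Gauss, Codazzi and Ricci decide whether a metric, a normal connection (or twisting vector) and an extrinsic curvature belong to a submanifold of a flat space. They do not tell us which metrics and connections can be completed to a solution. Monte and Maia \cite{MM} proposed to read the twisting vector of a space-time as a Yang--Mills potential. Their main theorem yields an embedding provided that a suitable extrinsic curvature exists, and it leaves the dimension undetermined.

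If the gauge field must be the whole twisting connection, or a parallel summand of it, that proviso can fail in every dimension (Section 5). We therefore ask that it be a diagonal block. Let $M_D(p,q)$, $D=p+q$, be the flat space with $p$ positive and $q$ negative directions, and write its product with a dot.$^1$ Let $g$ be a metric and $A$ a metric connection on a bundle of rank $r$, written in an orthonormal frame with signs $\eta_a$. A \emph{realization} of $(g,A)$ consists of maps $y,e_1,\dots,e_r$ into $M_D(p,q)$ such that
\begin{equation}\label{real}
y_{,i}\cdot y_{,j}=g_{ij},\quad e_a\cdot y_{,i}=0,\quad
e_a\cdot e_b=\eta_a\delta_{ab},\quad e_a\cdot e_{b,i}=A_{iab}.
\end{equation}
Thus $y$ is locally an isometric embedding, and $A$ is the connection induced on the normal subbundle spanned by the $e_a$.

We shall prove that every analytic space-time with an analytic gauge field has local realizations in dimension
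\begin{equation}\label{Dr}
D(r)=\max\left\{10,\ \left\lceil \frac{5r}{2}+\frac{10}{r+1}\right\rceil\right\},
\end{equation}
and that a generic one has none in lower dimension. The first values are
\[
\begin{array}{c|cccccccc}
r&\le3&4&5&6&7&8&9&10\\ \hline
D(r)&10&12&15&17&19&22&24&26
\end{array}
\]

The case $r=0$ is Friedman's extension \cite{Friedman} of the Janet--Cartan theorem \cite{Janet,Cartan}. Its smooth Riemannian counterpart in dimension four was obtained recently by Long \cite{Long}. A connection alone can be induced from a Grassmannian by the theorem of Narasimhan and Ramanan \cite{NR}, and Schlafly \cite{Schlafly} gave local bounds for that problem. D'Ambra \cite{DAmbra} induced an open set of pairs, consisting of a metric and a circle connection, from complex projective space. Kahouadji \cite{Kah} treated a related embedding problem for vector bundles by Cartan--K\"ahler theory.

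Solving for $g$ and for $A$ in two orthogonal flat spaces gives a realization, but a wasteful one. By the count made in Section 4, a generic $A$ alone needs at least $(5r-3)/2$ dimensions. This route therefore cannot go below 16 for $r=3$, or below 34 for $r=10$. We know of no earlier sharp bound for the joint problem (\ref{real}).

The analytic tools of Section 2 adapt the arguments of Cartan and Janet. They reduce the problem to finding nondegenerate solutions of the Gauss and Ricci equations with zero curvature. The construction of such solutions in the exact dimension (\ref{Dr}) is the main work, and occupies Sections 3 and 4.

\section{Involutive Systems}

Let $d=3$ or $4$. Fix orthonormal vectors $y_1,\dots,y_d$ with signs $\epsilon_i$, spanning $T$, and orthonormal vectors $e_1,\dots,e_r$ spanning a space $E\perp T$. By \emph{data} we mean vectors
\[
B_{ij}=B_{ji}\in T^\perp,\qquad P_{ia}\in E^\perp,\qquad\mbox{with}\quad P_{ia}\cdot y_j=-B_{ij}\cdot e_a .
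\]
For a realization, these are the normal part of $y_{,ij}$ and the part of $e_{a,i}$ orthogonal to $E$. The independent variables are the $B_{ij}$ and the projections of the $P_{ia}$ to $(T+E)^\perp$. With $(P\wedge Q)_{ab}=P_a\cdot Q_b-P_b\cdot Q_a$, the Gauss and Ricci equations are
\begin{equation}\label{GR}
R_{ijkl}=B_{ik}\cdot B_{jl}-B_{il}\cdot B_{jk},\qquad F_{ij}=P_i\wedge P_j ,
\end{equation}
where $F$ is the curvature of $A$. The data are \emph{flat} if the right hand sides vanish. They are \emph{regular} if the linear map
\begin{equation}\label{reg}
(z,\pi)\longmapsto\big(B_{ij}\cdot z,\ P_i\wedge Q\big)_{i\le j<d},\qquad
Q_a=\pi_a-\epsilon_d(z\cdot e_a)y_d ,
\end{equation}
defined for $z\in T^\perp$ and $\pi_a\in(T+E)^\perp$, is onto. Regularity is an open condition.

\begin{lemma}\label{CK}
At regular data, the map $(B,P)\mapsto(R,F)$ given by (\ref{GR}) is a submersion. If regular data satisfy (\ref{GR}) for an analytic $d$-dimensional pair $(g,A)$ at one point, they are the data of an analytic realization near that point.
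\end{lemma}

For $0\le j<d$ take unknowns $z_{j+1},\dots,z_d\in T^\perp$ and $\pi_a\in(T+E)^\perp$. Put $z_i=0$ for $i\le j$ and $Q_a=\pi_a-\sum_i\epsilon_i(z_i\cdot e_a)y_i$, and consider the linear forms
\begin{equation}\label{polar}
B_{il}\cdot z_k-B_{kl}\cdot z_i\quad(l\le j<k,\ \ l\le i<k),\qquad P_l\wedge Q\quad(l\le j).
\end{equation}
There are $t_j=\frac12 jd(d-j)+j\binom r2$ of them, and they can be given arbitrary values. Indeed, regularity makes the $B_{il}$ with $l\le i<d$ independent, so we can solve successively for $z_{j+1},\dots,z_{d-1}$. Then (\ref{reg}) solves the remaining equations for $(z_d,\pi)$.

Give $B_{il}$ the level $\min(i,l)$, and give the projection of $P_{la}$ the level $l$. The components $R_{ikl,j+1}$ and $F_{l,j+1}$, with indices as in (\ref{polar}), involve only levels $\le j+1$. Their derivatives in the variables of level $j+1$ are the forms (\ref{polar}). Hence (\ref{GR}) has rank at least
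\[
\sum_jt_j=\frac{d^2(d^2-1)}{12}+\binom d2\binom r2 .
\]
This is the dimension of the space of algebraic curvatures $(R,F)$, which proves the first assertion.

For the second we follow Cartan's proof as presented in \cite[Ch.~III]{BCG}. On the orthonormal frames $(y;f_I)$ of $M_D$ put $\omega_I=f_I\cdot dy$ and $\omega_{IJ}=f_I\cdot df_J$. Let $\mu$ run over the $D-d$ normal indices, which include the gauge indices. Let $\vartheta_i,\vartheta_{ij}$ be an orthonormal coframe of $g$ and its Levi-Civita forms. On the product of the base with the frame space, consider the differential ideal generated by
\[
\omega_i-\vartheta_i,\qquad\omega_\mu,\qquad\omega_{ij}-\vartheta_{ij},\qquad\omega_{ab}-A_{ab},
\]
and let $s$ be the number of these one-forms. Integral manifolds that are graphs over the base give realizations. Modulo the generators, their derivatives are the forms $\sum_i\epsilon_i\omega_{\mu i}\wedge\vartheta_i$ and the Gauss and Ricci two-forms. So the integral $d$-planes transverse to the fibres are those with symmetric $B$ which satisfy (\ref{GR}). Near regular data they form a manifold of codimension
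\begin{equation}\label{codim}
ds+(D-d)\binom d2+\sum_jt_j .
\end{equation}

Let $c_j$ be the rank of the polar equations of the subspace lying over the first $j$ frame vectors. On a vector tangent to the fibre, let $z_i$ and $\pi_a$ be the values of the forms $\omega_{\mu i}$ and of the forms $\omega_{\mu a}$ with $\mu$ not a gauge index. The polar equations then include the $s$ generators, the equations $z_l=0$ for $l\le j$, and the vanishing of (\ref{polar}). Thus $c_j\ge s+(D-d)j+t_j$, and $\sum_{j<d}c_j$ is at least (\ref{codim}). By Cartan's test \cite[III.1.11]{BCG}, the opposite inequality always holds, and equality means that the plane is ordinary. By the Cartan--K\"ahler theorem \cite[III.2.3]{BCG}, an ordinary plane is tangent to an analytic integral manifold.
\fin

For large $r$ we shall apply Lemma \ref{CK} only on a hypersurface, and leave the hypersurface by a different device. Use Gaussian coordinates, $g=\epsilon_4dt^2+g_{ij}dx^idx^j$ with $i,j\le3$, and a gauge with $A_t=0$. Given an analytic realization $(y,e)$ of the restriction of $(g,A)$ to $t=0$, consider the following algebraic equations for vectors $u_0,u_1,\dots,u_r$:
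\begin{gather}
u_0\cdot u_0=\epsilon_4,\qquad u_0\cdot y_{,i}=0,\qquad u_0\cdot y_{,ij}=-\tfrac12\partial_tg_{ij},\label{e1}\\
u_0\cdot e_a=0,\qquad u_a\cdot e_b=0,\label{e2}\\
u_a\cdot y_{,i}-u_0\cdot e_{a,i}=0,\qquad u_a\cdot e_{b,i}-u_b\cdot e_{a,i}=\partial_tA_{iab}.\label{e3}
\end{gather}
Here $i\le j$ in (\ref{e1}), and $a<b$ in the last equation of (\ref{e3}).

\begin{lemma}\label{Janet}
Let $(g,A)$ be analytic. If (\ref{e1})--(\ref{e3}) have a solution at the origin where their Jacobian with respect to $u$ is onto, then $(y,e)$ extends to an analytic realization of $(g,A)$ near the origin.
\end{lemma}

The implicit function theorem gives an analytic solution $u$ along $t=0$. We take it as the initial value of $(y_{,t},e_{a,t})$. As evolution equations we take
\begin{equation}\label{evol}
y_{,tt}\cdot y_{,t}=0,\quad y_{,tt}\cdot y_{,i}=0,\quad
y_{,tt}\cdot y_{,ij}=y_{,ti}\cdot y_{,tj}-\tfrac12\partial_t^2g_{ij},
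\end{equation}
together with the $t$-derivatives of (\ref{e2}) and (\ref{e3}), in which $u_0=y_{,t}$ and $u_a=e_{a,t}$. These equations have order two and are linear in $(y_{,tt},e_{a,tt})$. Their coefficient matrix is the Jacobian above, apart from a factor 2 in one row. An analytic right inverse of that matrix gives a Cauchy--Kovalevskaya system, which we solve.

The first two equations in (\ref{evol}) give $y_{,t}\cdot y_{,t}=\epsilon_4$, and then $y_{,t}\cdot y_{,i}=0$. Differentiating the second in $x^j$ and using the third gives $\partial_t^2(y_{,i}\cdot y_{,j}-g_{ij})=0$. The initial value and first derivative of this difference vanish, the latter by (\ref{e1}). So $y$ is isometric.

Equations (\ref{e2}) and (\ref{e3}) hold for all $t$. They give $e_a\cdot y_{,t}=0$, $e_a\cdot e_{b,t}=0$, $\partial_t(e_a\cdot e_b)=0$ and
\begin{align*}
\partial_t(e_a\cdot y_{,i})&=e_{a,t}\cdot y_{,i}-e_{a,i}\cdot y_{,t}=0,\\
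\partial_t(e_a\cdot e_{b,i})&=e_{a,t}\cdot e_{b,i}-e_{a,i}\cdot e_{b,t}=\partial_tA_{iab}.
\end{align*}
Hence (\ref{real}) propagates from $t=0$.
\fin

The next lemma allows us to adjust the Gauss equation.

\begin{lemma}\label{Gauss}
Take at least four vectors $\theta_\alpha\in\RR^3$ in general position, and mutually orthogonal non-null vectors $n_\alpha$. For $i,j\le3$ put $B'_{ij}=\sum_\alpha\theta_{\alpha i}\theta_{\alpha j}n_\alpha$ and $B'_{i4}=0$. Then the six components $R_{ijkl}$ and the eight components $R_{ijl4}$ of (\ref{GR}), with $i,j,k,l\le3$, vanish at $B'$. Their differentials with respect to $B'_{ij},B'_{i4}\in{\rm span}(n_\alpha)$ are independent.
\end{lemma}

The vanishing is immediate. Identify $\Lambda^2\RR^3$ with $\RR^3$, so that $R_{ijkl}$ is a symmetric matrix and $R_{ijl4}$ is a traceless matrix. Varying the $n_\alpha$-component of $B'_{ij}$ gives $S^2(\theta_\alpha^\perp)$ in the first and zero in the second. These spaces span the symmetric matrices, since a quadratic form vanishing on three distinct planes is zero. Varying the $n_\alpha$-component of $B'_{i4}$ gives zero in the first and $\theta_\alpha\otimes\theta_\alpha^\perp$ in the second. These spaces span the traceless matrices, since a matrix with four eigenvectors in general position is scalar.
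\fin

\section{Flat Triples}

Let $W$ have dimension $m$, and let $V$ have dimension $N$ and a nondegenerate product. For $\nu,\kappa\in\Hom(W,V)$ put
\[
(\nu\wedge\kappa)(w,w')=\nu w\cdot\kappa w'-\nu w'\cdot\kappa w .
\]
A \emph{triple of type $(m,N)$} is $\beta=(\beta_1,\beta_2,\beta_3)\in\Hom(W,V)^3$. We write $\beta(\xi)=\sum\xi^i\beta_i$, and call $\beta$ \emph{flat} if all $\beta_i\wedge\beta_j$ vanish. Define
\[
K_\beta:\Hom(W,V)\to(\Lambda^2W^*)^3,\qquad K_\beta\nu=(\beta_i\wedge\nu)_{i\le3},
\]
and let $K'_\beta$ consist of the first two components. Equations (\ref{e3}) are of this form, with $m=r+1$. Maps of this Koszul type are familiar from the study of tensor rank \cite{Strassen,LO}. The annihilator of the image of $K_\beta$ is the space of solutions of
\begin{equation}\label{ann}
\sum_i(\beta_i\otimes1)\,\Omega^i=0\quad\mbox{in }V\otimes W,\qquad\Omega^i\in\Lambda^2W .
\end{equation}

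\begin{lemma}\label{three}
Let $m=N=3$, with any signature on $V$. Let $c=(c_{ij})\in\Lambda^2\RR^3\otimes\Lambda^2W^*$ be invertible as a $3\times3$ matrix. There is a triple $\phi$ with $\phi_i\wedge\phi_j=c_{ij}$, with $K_\phi$ bijective, and with $\det\phi(\xi)\not\equiv0$.
\end{lemma}

By the singular value decomposition we may choose bases in which $c$ is diagonal. Let $f_\alpha$ be an orthogonal basis of $V$. For cyclic permutations $(i,j,\alpha)$ of $(1,2,3)$ set
\[
\phi_iw_i=0,\qquad\phi_iw_j=f_\alpha,\qquad\phi_jw_i=\mu_\alpha f_\alpha .
\]
Then $(\phi_i\wedge\phi_j)$ is diagonal, with entries $-\mu_\alpha f_\alpha\cdot f_\alpha$. This determines $\mu_\alpha\ne0$, and by rescaling $f_1$ we arrange that $\mu_1\mu_2\mu_3\ne\pm1$.

The $f_3$-component of (\ref{ann}) gives $\Omega^1_{12}=\Omega^2_{21}=0$ and $\Omega^1_{23}=\mu_3\Omega^2_{31}$. Together with their cyclic permutations, these equations force $\Omega=0$. Finally $\det\phi(\xi)=(1+\mu_1\mu_2\mu_3)\xi^1\xi^2\xi^3$.
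\fin

Call a triple \emph{split} if, in an orthogonal basis $f_\alpha$ of $V$,
\[
\beta_i=\sum_{\alpha=1}^N\theta_{\alpha i}\,f_\alpha\otimes v_\alpha,\qquad\theta_\alpha\in\RR^3,\quad v_\alpha\in W^* .
\]
A split triple is flat, and $\ker K_\beta$ contains the $N$ \emph{diagonal} elements $f_\alpha\otimes v_\alpha$.

An \emph{elementary} triple is a split triple $\gamma$ of type $(2,3)$ with independent $\theta_\alpha$ and pairwise independent $v_\alpha$. After a change of basis in $\RR^3$ it reads $\gamma_i=f_i\otimes v_i$. By (\ref{ann}), $K_\gamma$ is onto, so its kernel is diagonal.

Let $\beta$ be any triple on $(W_1,V_1)$ and let $\gamma_i=f_i\otimes v_i$ be elementary on $(W_2,V_2)$. For their orthogonal sum, $K_{\beta\oplus\gamma}$ is the direct sum of $K_\beta$, $K_\gamma$ and a \emph{mixed part}
\[
\Hom(W_1,V_2)\oplus\Hom(W_2,V_1)\longrightarrow(W_1^*\otimes W_2^*)^3 .
\]
Choose nonzero $\bar w_i\in\ker v_i$ with $\bar w_1+\bar w_2+\bar w_3=0$. For mixed $\Omega^i\in W_1\otimes W_2$, the $V_2$-component of (\ref{ann}) says that $\Omega^i=x_i\otimes\bar w_i$. The $V_1$-component then identifies the annihilator of the image of the mixed part with
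\begin{equation}\label{C}
C(\beta)=\{(x_1,x_2,x_3)\in W_1^3:\ \beta_1x_1=\beta_2x_2=\beta_3x_3\}.
\end{equation}

\begin{lemma}\label{split}
Put $\delta=3m-2N$. A generic split triple has the following properties.

(a) $K_\beta$ is onto if $\delta\le0$, and its kernel is diagonal if $\delta\ge0$.

(b) If $N\ge m$, then $K'_\beta$ is onto and each $\beta_i$ is injective.

(c) If $N\ge m+2$, then $\beta(\xi)$ is injective for every complex $\xi\ne0$.

(d) If $\delta=1$ or $2$, then $\dim C(\beta)\le\delta$.
\end{lemma}

For (a) and (d) one example suffices, by semicontinuity of rank. For generic split triples of types $(1,1)$, $(1,2)$ and $(2,3)$, the dimension of $C(\beta)$ is $1$, $0$ and $0$. In the last case the images of the $\beta_i$ are planes with normals $(\rho_\alpha/\theta_{\alpha i})_\alpha$, where $\sum\rho_\alpha v_\alpha=0$, and these normals are generically independent. A sum of $\delta$ triples of type $(1,1)$ and of elementary triples now proves (d).

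In (a) we may assume $N=\lfloor3m/2\rfloor$ or $\lceil3m/2\rceil$. Indeed, adding terms preserves surjectivity, and removing terms keeps the kernel diagonal. Take a sum of $\lfloor m/2\rfloor$ elementary triples in general position. If $m$ is odd, add one triple of type $(1,1)$ or $(1,2)$. Then $K_\beta$ splits over the summands and the pairs of summands. On each summand it is onto, with diagonal kernel. By (\ref{C}), the mixed part is bijective for two elementary triples. It is injective (from dimension 5 to 6) for a pair involving the type $(1,1)$, and onto for a pair involving the type $(1,2)$. This proves (a).

For (b), put $\Omega^3=0$ in (\ref{ann}). The equation says that $v_\alpha$ lies in the kernel of $\theta_{\alpha1}\Omega^1+\theta_{\alpha2}\Omega^2$. So for $\alpha\ne\alpha'$ two independent combinations of $\Omega^1,\Omega^2$ vanish on $(v_\alpha,v_{\alpha'})$. The $v_\alpha$ span $W^*$, hence $\Omega=0$. The injectivity statements in (b) and (c) hold because any $m$ of the $v_\alpha$ are independent, no $\theta_{\alpha i}$ is zero, and at most two of the numbers $\theta_\alpha(\xi)$ vanish.
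\fin

For $N\ge m$, let $\FF$ be the set of flat triples for which $K'_\beta$ is onto. It is built in three steps. First, $\beta_1$ ranges over the Zariski open set where $\nu\mapsto\beta_1\wedge\nu$ is onto. Next, $\beta_2$ ranges over a Zariski open part of the kernel bundle of that map. Last, $\beta_3$ ranges over the vector bundle $\ker K'_\beta$.

Consequently the complexification of $\FF$ is smooth and irreducible, and its tangent spaces are given by the linearized flatness equations. A Zariski open condition which holds at one complex point therefore holds on a dense open set of real points, whatever the signature of $V$. We call such a condition generic. In particular (b), (c) and (d) of Lemma \ref{split} are generic on $\FF$.

When $\delta>0$ and $m>1$, no split triple has $K_\beta$ onto. The next lemma passes this barrier.

\begin{lemma}\label{glue}
If $\delta=1$ and $m\ge3$, or if $\delta=2$ and $m\ge6$, then $K_\beta$ is onto for generic $\beta\in\FF$.
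\end{lemma}

It suffices to find one flat triple, real or complex, with $K_\beta$ onto. We use induction on $m$, in steps of two.

For the type $(3,4)$, the triple $\psi_iw_j=\delta_{ij}f_4$ has $(\psi_i\wedge\psi_j)$ invertible. Lemma \ref{three} provides $\phi$, with values in $f_4^\perp$, such that $\phi+\psi$ is flat. Already $K_\phi$ is onto.

For the type $(6,8)$, take $W=S^2\CC^3$ and $V=\mathfrak{sl}_3(\CC)$ with the trace form. Let $\beta(\xi)u^2$ be the endomorphism $x\mapsto\det(\xi,u,x)\,u$. Then
\[
\beta(\xi)u^2\cdot\beta(\xi')u'^2=-\det(\xi,u,u')\det(\xi',u,u')
\]
is symmetric in $\xi,\xi'$, so $\beta$ is flat. The equivariant map $\beta:\CC^3\otimes S^2\CC^3\to V$ is onto, with kernel $S^3\CC^3$. A solution of (\ref{ann}) is therefore a tensor $\Omega^{i,ab,cd}$ which is symmetric in $i,a,b$ and changes sign when the two pairs are exchanged. It is then symmetric in $i,c,d$ as well. Hence it is symmetric in all five indices, and so it is zero.

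For the inductive step, let $\beta$ be a generic real triple of type $(m-2,N-3)$ on $(W_1,V_1)$, with $K_\beta$ onto. Let $\gamma_i=f_i\otimes v_i$ be elementary, and put $\Gamma=\beta\oplus\gamma$. The annihilator of the image of $K_\Gamma$ is $C(\beta)$, of dimension at most $\delta$. An element of $C(\beta)$ vanishes as soon as one $x_i$ does, so $K'_\Gamma$ is onto and $\Gamma\in\FF$.

Consider variations $z_i=z'_i+z''_i$ of $\Gamma$, with $z'_i:W_2\to V_1$ and $z''_i:W_1\to V_2$. The linearized flatness equations read, for $x\in W_1$,
\[
(z''_ix\cdot f_j)\,v_j-(z''_jx\cdot f_i)\,v_i=(z'_i)^T\beta_jx-(z'_j)^T\beta_ix\quad\mbox{in }W_2^* .
\]
For $i\ne j$ the covectors $v_i,v_j$ form a basis, so these equations can be solved for $z''$ whatever $z'$ is. Given $\zeta\in V_1$, take $z'_1\bar w_1=\zeta$ and $z'_2=z'_3=0$. Let $\Gamma(s)$ be a smooth curve in $\FF$ through $\Gamma$ with velocity $z$.

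The elements $\beta(\xi)\oplus0$ belong to $\ker K_\Gamma$. Apply $\frac{d}{ds}K_{\Gamma(s)}|_{s=0}$ to one of them, and pair the result with $(x_1,x_2,x_3)\in C(\beta)$. Up to a constant factor we obtain
\begin{equation}\label{pair}
\zeta\cdot\beta(\xi)x_1 .
\end{equation}
For $x_1\ne0$, the vectors $\beta_jx_1$ span at least $\delta$ dimensions, by Lemma \ref{split}(b) if $\delta=1$ and by (c) if $\delta=2$. So the $\zeta$ for which (\ref{pair}) vanishes for all $\xi$ form a subspace of codimension at least $\delta$. The lines of $C(\beta)$ form a family of dimension at most $\delta-1$. Hence some $\zeta$ avoids all these subspaces.

For this $\zeta$, the derivative of $K_{\Gamma(s)}$ induces a surjection $L$ from $\ker K_\Gamma$ to ${\rm coker}\,K_\Gamma$. Eliminating the invertible block of $K_{\Gamma(s)}$ leaves the Schur complement $sL+O(s^2)$. Thus $K_{\Gamma(s)}$ is onto for small $s\ne0$, and its kernel tends to $\ker L$ as $s\to0$.
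\fin

\begin{lemma}\label{model}
Suppose that $N\ge10$, that $mN-3\binom m2\ge10$ with $m\ge6$, and that $V$ contains a subspace of signature $(3,1)$. Then there are a real flat triple $\beta$, an element $\kappa\in\ker K_\beta$ and a vector $w_0\in W$ such that:

(a) $K_\beta$ is onto, and so is the restriction of $K'_\beta$ to $\{\nu:\nu w_0=0\}$;

(b) the space $Y=\{\nu w_0:\nu\in\ker K_\beta\}$ has dimension at least 10;

(c) $\beta_1w_0,\beta_2w_0,\beta_3w_0,\kappa w_0$ are orthonormal, and exactly one is time-like.
\end{lemma}

Since $mN-3\binom m2=m(3-\delta)/2$, we have either $\delta\le0$, or $\delta=1$ and $m\ge11$, or $\delta=2$ and $m\ge20$. By Lemmas \ref{split} and \ref{glue}, $K_\beta$ is generically onto on $\FF$.

Fix any $w_0\ne0$. For a generic split triple, evaluation at $w_0$ maps the diagonal elements bijectively onto $V$. By Lemma \ref{split}, the second half of (a) holds for such a triple, and the space $Z=\{\nu\in\ker K_\beta:\nu w_0=0\}$ satisfies
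\[
\dim Z\le\max\Big\{0,\ N(m-1)-3\binom m2\Big\}.
\]
Both conditions are Zariski open, hence generic on $\FF$. When $K_\beta$ is also onto,
\[
\dim Y=mN-3\binom m2-\dim Z\ \ge\ \min\Big\{N,\ mN-3\binom m2\Big\}\ge10 .
\]
So (a) and (b) are generic.

It remains to find one $\beta$ with $K_\beta$ onto, and $\kappa,w_0$, for which the four vectors in (c) are, after rescaling, as close as we like to a Lorentzian orthonormal set. The kernel varies continuously where $K_\beta$ is onto, so we may then move $\beta$ slightly to make it generic. Gram--Schmidt orthonormalization is a triangular change of $(\beta_1,\beta_2,\beta_3,\kappa)$. It preserves (a) and (b), and gives (c).

If $\delta\le0$, use a generic split triple. The vectors $\beta_iw_0$ can be placed near any three given vectors by the choice of the $\theta_\alpha$, and $Y=V$.

If $\delta>0$, write $V$ as a Lorentzian four-space plus its orthogonal complement. Let $\epsilon$ be a sign carried by at least half of the directions of the complement. Let $V_2$ be a three-dimensional subspace of the four-space whose normal there has sign $\epsilon$, and put $V_1=V_2^\perp$. Perform the inductive step of Lemma \ref{glue} with these spaces.

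Since $\dim C(\beta)<3$, some $\xi_0\ne0$ annihilates the pairing (\ref{pair}). Then $\beta(\xi_0)\oplus0$ lies in $\ker L$, so it is a limit of elements $\kappa(s)\in\ker K_{\Gamma(s)}$. By Lemma \ref{split}(c) the image of $\beta(\xi_0)$ has dimension $m-2$. This exceeds $\frac12\dim V_1$, and so exceeds the number of directions of sign $-\epsilon$ in $V_1$. The image therefore contains a vector $\beta(\xi_0)x$ of sign $\epsilon$.

Take $w_0=\tau x+w$, where $w\in W_2$ has all $v_i(w)\ne0$. For small $\tau$, and then small $s$, the vectors $\Gamma_i(s)w_0$ and $\kappa(s)w_0/\tau$ are close to $v_i(w)f_i$ and $\beta(\xi_0)x$. These four vectors are orthogonal and have the required signs.
\fin

\section{The Fundamental Theorem with a Gauge Field}

\begin{theorem}[Fundamental Theorem]
Consider pairs $(g,A)$, where $g$ is a four-dimensional metric of signature $(3,1)$ and $A$ is a metric connection on a bundle of signature $(r_+,r_-)$ and rank $r=r_++r_-$.

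(i) Let $p\ge3+r_+$, $q\ge1+r_-$ and $p+q\ge D(r)$. Then every analytic pair has an analytic realization in $M_D(p,q)$ near every point.

(ii) On a coordinate chart, the pairs in a residual subset of the smooth pairs have no smooth realization, on any open set, in any flat space of dimension less than $D(r)$. There are also analytic pairs, defined near a point, with this property.
\end{theorem}

The separate conditions on $p$ and $q$ in (i) are clearly necessary. To prove (i) we may pass to a subspace and assume $D=D(r)$. We may also assume $r\ge3$, by adding trivial line bundles of suitable signs.

Choose coordinates that are orthonormal at the origin, and rescale:
\[
g^\lambda_{ij}(x)=g_{ij}(\lambda x),\qquad A^\lambda_{iab}(x)=\lambda A_{iab}(\lambda x).
\]
If $(y,e)$ realizes $(g^\lambda,A^\lambda)$, then $(\lambda y(x/\lambda),e(x/\lambda))$ realizes $(g,A)$. As $\lambda\to0$, every jet of the rescaled pair at the origin tends to that of the Minkowski metric with zero potential. By Lemma \ref{CK}, it is therefore enough to find flat regular data with $d=4$. We do this for $r=3$ and $r=4$. Until the end of the proof of (i), the indices $i,j,k,l$ run from 1 to 3.

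For symmetric matrices $h^a$ put
\[
c(h)_{ijab}=\sum_l\epsilon_l\,(h^a_{il}h^b_{jl}-h^b_{il}h^a_{jl}).
\]
For $a\le3$, let $\hat h^a_{ij}$ be 1 if $(a,i,j)$ is a permutation of $(1,2,3)$, and 0 otherwise. Then $c(\hat h)$ is a diagonal $3\times3$ matrix with entries $\pm1$.

\medskip
\emph{The case $r=3$, $D=10$.} Let $n_\alpha$ be an orthogonal basis of the six-dimensional space $T^\perp$. Put $B_{ij}=\sum\theta_{\alpha i}\theta_{\alpha j}n_\alpha$, where the six squares $\theta_\alpha^2$ are independent. The map $z\mapsto(B_{ij}\cdot z)$ is an isomorphism of $T^\perp$ with the symmetric matrices.

For a three-dimensional $E\subset T^\perp$ with basis $e_a$, put $h^a_{ij}=B_{ij}\cdot e_a$. The invertibility of $c(h)$ is a Zariski open condition on $E$, and the example $\hat h$ shows that it is not empty. So it holds for some $E$ of signature $(r_+,r_-)$, in which we take $e_a$ orthonormal. Lemma \ref{three} gives $\phi$, with values in $(T+E)^\perp$, such that $\phi_i\wedge\phi_j=-c(h)_{ij}$. Set
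\[
P_{ia}=\phi_iw_a-\sum_l\epsilon_lh^a_{il}y_l,\qquad B_{i4}=B_{44}=0,\qquad P_{4a}=0 .
\]
These data are flat. They are regular, because $z$ controls the first part of (\ref{reg}), and $\pi$ controls the second through $K_\phi$.

\medskip
\emph{The case $r=4$, $D=12$.} Adjoin $\hat h^4_{ij}=\epsilon_i\delta_{ij}$ to the matrices above. Then $c(\hat h)_{ijab}=0$ if $a$ or $b$ is 4. The space $V=(T+E)^\perp\oplus\RR y_4$ has dimension five. Choose in it an orthogonal basis $f_\alpha$ with $f_4\cdot y_4$ and $f_5\cdot y_4$ nonzero.

Lemma \ref{three} gives $\phi$, with values in the span of $f_1,f_2,f_3$, such that $\phi_i\wedge\phi_j=-c(\hat h)_{ij}$. We extend it by $\phi_iw_4=0$. Choose $\xi$ with $\det\phi(\xi)\ne0$ on the span of $w_1,w_2,w_3$, and independent covectors $\theta,\theta'$ vanishing on $\xi$. Put
\[
\beta_i=\phi_i+\theta_i\,f_4\otimes v+\theta'_i\,f_5\otimes v',
\]
a triple of type $(4,5)$ with $\beta_i\wedge\beta_j=-c(\hat h)_{ij}$.

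Suppose first that $v=v'$ is the fourth dual basis vector, and let $\Omega$ solve (\ref{ann}). Lemma \ref{three} gives $\Omega^i_{ab}=0$ for $a,b\le3$. The $f_4$- and $f_5$-components give $\Omega^i_{4a}=\xi^ix_a$ for some $x$. The remaining equation is $\phi(\xi)x=0$, so $\Omega=0$. Thus $K_\beta$ is onto, and it remains onto for nearby independent $v,v'$, which we now fix. Its kernel has dimension $20-18=2$, and is spanned by $f_4\otimes v$ and $f_5\otimes v'$.

The matrices $\sum_a\eta_ak_a\hat h^a$, with $(k_a)\in{\rm span}(v,v')$, form a two-dimensional space $\Pi$. Take $B'$ as in Lemma \ref{Gauss}, with four terms, with $n_\alpha$ a basis of $(T+E)^\perp$, and with the $\theta_\alpha^2$ spanning a complement of $\Pi$. For small $s\ne0$ set
\begin{gather*}
P_{ia}=s\Big(\beta_iw_a-\sum_l\epsilon_l\hat h^a_{il}y_l\Big),\qquad
B_{ij}=s\sum_a\eta_a\hat h^a_{ij}e_a+B'_{ij},\\
B_{i4}=-\sum_a\eta_a(P_{ia}\cdot y_4)e_a+B'_{i4}.
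\end{gather*}
Then $F_{ij}=0$. By Lemma \ref{Gauss}, a small change of $B'$ makes $R_{ijkl}=R_{ijl4}=0$.

In (\ref{reg}), $Q$ ranges over all of $\Hom(W,V)$, so the second part is onto. On the kernel of that part, $(z\cdot e_a)=-(Q_a\cdot y_4)$ ranges over ${\rm span}(v,v')$, while the component of $z$ in $(T+E)^\perp$ is free. By the choice of $B'$, the first part is onto on this kernel. So (\ref{reg}) is onto. The remaining equations $R_{i4j4}=0$ and $F_{i4}=0$ are affine in $B_{44}$ and the projection of $P_{4a}$, with linear part (\ref{reg}). They can therefore be solved, and we obtain flat regular data.

\medskip
\emph{The case $r\ge5$.} Put $V=E^\perp$, $N=D-r$ and $m=r+1$. Then $N\ge10$, and the inequality $D\ge5r/2+10/(r+1)$ is exactly
\[
mN-3\binom m2\ge10 .
\]
Take $\beta,\kappa,w_0$ from Lemma \ref{model}, complete $w_0$ to a basis $w_0,\dots,w_r$ of $W$, and set
\[
y_i=\beta_iw_0,\qquad y_4=\kappa w_0,\qquad P_{ia}=\beta_iw_a .
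\]
The flatness of $\beta$ says that $P_{ia}\cdot y_j$ is symmetric in $i,j$, and that $P_i\wedge P_j=0$.

Let $V'$ be the orthogonal complement of $y_1,\dots,y_4$ in $V$. Since $\beta_i,\kappa\in\ker K_\beta$, the space $Y$ contains $y_1,\dots,y_4$, and $Y\cap V'$ has dimension at least six. From an orthogonal basis of $V'$ we can thus select six vectors $n_\alpha$ which define independent linear forms on $Y\cap V'$. Form $B'$ as in Lemma \ref{Gauss}, with six independent squares $\theta_\alpha^2$, and put
\[
B_{ij}=-\sum_a\eta_a(P_{ia}\cdot y_j)e_a+B'_{ij}.
\]
Choose $w_1,\dots,w_r$ small. By Lemma \ref{Gauss}, a small change of $B'$ within $V'$ then makes $R_{ijkl}=0$. The six forms defined by the $B'_{ij}$ remain independent on $Y\cap V'$.

We now have flat data with $d=3$, and they are regular. Indeed, $Q_a$ in (\ref{reg}) ranges over all vectors of $V$ orthogonal to $y_1,y_2$, so the second part is onto by Lemma \ref{model}(a). The $V'$-component of $z$ controls the first part without affecting the second.

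Next insert $y_{,i}=y_i$, $y_{,ij}=B_{ij}$, $e_{a,i}=P_{ia}$ and $\partial_tg=\partial_tA=0$ in (\ref{e1})--(\ref{e3}). The vectors $u_0=\kappa w_0$ and $u_a=\kappa w_a$ solve these equations, and we claim that the Jacobian there is onto. The $E$-components of a variation of $u$ control (\ref{e2}). The $V$-components form an element $\nu\in\Hom(W,V)$, on which (\ref{e3}) is, up to signs, the surjection $K_\beta$. On $\ker K_\beta$ the variation $\nu w_0$ of $u_0$ ranges over $Y$. There the ten forms in (\ref{e1}) are given by $y_4$, $y_i$ and $B'_{ij}$, and they are independent. This proves the claim.

Now choose the Gaussian coordinates and the gauge of Lemma \ref{Janet}, with signs matching those of $y_1,\dots,y_4$, and rescale. By Lemma \ref{CK}, the restriction of $(g^\lambda,A^\lambda)$ to $t=0$ has an analytic realization whose data tend to $(B,P)$ as $\lambda\to0$. The Christoffel symbols and the potential at the origin tend to zero. Hence the system (\ref{e1})--(\ref{e3}) at the origin tends to the one just solved, and for small $\lambda$ it has a solution with surjective Jacobian. Lemma \ref{Janet} completes the proof of (i).

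\medskip
For (ii) we count jets, as in \cite{GR}. Given $y$, the orthonormal normal $r$-frames form a bundle whose fibre has dimension $f=r(D-4)-r(r+1)/2$. The $\ell$-jet of $(g,A)$ is a polynomial function of the $(\ell+2)$-jet of $y$ and the $(\ell+1)$-jet of a section of this bundle. The realizable $\ell$-jets therefore lie in a semialgebraic set of dimension at most $(D+f)\binom{\ell+6}4$. The space of all $\ell$-jets has dimension $\big(10+2r(r-1)\big)\binom{\ell+4}4$.

If $D<5r/2+10/(r+1)$, then $D+f<10+2r(r-1)$, and the codimension tends to infinity with $\ell$. If $D<10$, the same conclusion follows by comparing $D\binom{\ell+5}4$ with $10\binom{\ell+4}4$ for the metric alone.

Only finitely many signatures occur. So for some $\ell$, all jets realizable below dimension $D(r)$ lie in a closed semialgebraic set of codimension greater than four. By Thom's transversality theorem, the $\ell$-jets of a residual set of pairs avoid this set at every point. A polynomial pair whose jet at the origin lies outside the set gives an analytic example near the origin.
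\fin

As examples, take a compact gauge group and $q=1$. A space-time with any analytic $SO(2)$ or $SO(3)$ field is realized locally in ten-dimensional Minkowski space, which a generic metric needs even without the field. Any analytic $SO(10)$ field is realized in 26-dimensional Minkowski space. The same then holds for $SU(5)$ and for the gauge group of the standard model, acting on $\CC^5=\RR^{10}$.

\section{Parallel Gauge Fields}

The subbundle $E$ spanned by the $e_a$ is not required to be parallel for the normal connection. This freedom cannot be given up.

\begin{lemma}
There is an exact solution $(g,A)$ of the Einstein--Maxwell equations which has no local realization with $E$ parallel, in any dimension or signature. In particular, $A$ is not the twisting connection of any isometric embedding of $g$.
\end{lemma}

Take the Bertotti--Robinson space-time $AdS_2\times S^2$, with area forms $\sigma_1,\sigma_2$ and Gauss curvatures $\rho_1,\rho_2$. Its Maxwell field is $F=a_1\sigma_1+a_2\sigma_2$, where the field equations fix only $a_1^2+a_2^2>0$. Choose $a_1\ne0$ and $a_2\ne0,\pm\rho_2$, and regard $F$ as the curvature of an $SO(2)$ connection.

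If $E$ is parallel, Codazzi's equation says that the $E$-component of $B$ is covariantly closed, as a one-form with values in $T^*\otimes E$. After complexification, this bundle splits into parallel line bundles. Their curvatures are
\[
\Theta=\pm\rho_1\sigma_1\pm iF\qquad\mbox{and}\qquad\Theta=\pm i\rho_2\sigma_2\pm iF ,
\]
with independent signs. All these two-forms are nondegenerate. The component $b$ of $B$ in each line bundle satisfies $\Theta\wedge b=0$, so $b=0$. Thus $B_{ij}\cdot e_a=0$. As $E$ is parallel, this gives $P_{ia}=0$, and (\ref{GR}) gives $F=0$, a contradiction.
\fin

The converse step in \cite{MM}, which starts from $g$ and $A$ and then determines the extrinsic curvature, is therefore not always possible. It becomes possible for all analytic pairs once the gauge field is taken as a block of the twisting vector. Uniqueness, on the other hand, is lost. In the least dimension $D(r)$, a generic pair is realized in $D(r)-r-3$ different signatures. For $r=0$ this already follows from \cite{Friedman}, contrary to the uniqueness of signature asserted in \cite{MM,MM1}. See also \cite{PS} for the Schwarzschild metric.

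Our theorem is local, and its existence part is analytic. No field equations are assumed, so the energy-momentum tensor and the Yang--Mills current are arbitrary. The dimension $D(r)$ is optimal in that generality and for the full orthogonal group. For proper subgroups, or for source-free fields, we have proved only that it is an upper bound. We have not proved existence in dimension $D(r)$ for fields that are merely smooth.

\vspace{1cm}
\begin{center}{\bf Footnotes}\end{center}
1) The indices $i,j,k,l$ are tangent indices, and $a,b$ are gauge indices running from 1 to $r$. A comma denotes a partial derivative. Sums are written explicitly, except in line elements. Orthonormal vectors have squares $\pm1$, and ``analytic'' means real analytic.

\begin{thebibliography}{99}
\bibitem{MM} E. M. Monte and M. D. Maia, \emph{A fundamental theorem of space-times}, arXiv:gr-qc/9512028.
\bibitem{Friedman} A. Friedman, \emph{Local isometric imbedding of Riemannian manifolds with indefinite metrics}, J. Math. Mech. {\bf 10} (1961) 625.
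\bibitem{Janet} M. Janet, Ann. Soc. Polon. Math. {\bf 5} (1926) 38.
\bibitem{Cartan} \'E. Cartan, Ann. Soc. Polon. Math. {\bf 6} (1927) 1.
\bibitem{Long} Z. Long, \emph{Smooth local isometric embeddings in dimension four}, arXiv:2611.10598.
\bibitem{NR} M. S. Narasimhan and S. Ramanan, \emph{Existence of universal connections}, Amer. J. Math. {\bf 83} (1961) 563.
\bibitem{Schlafly} R. Schlafly, \emph{Universal connections: the local problem}, Pacific J. Math. {\bf 98} (1982), no.~1.
\bibitem{DAmbra} G. D'Ambra, \emph{Induced connections on $S^1$-bundles over Riemannian manifolds}, Trans. Amer. Math. Soc. {\bf 338} (1993) 783.
\bibitem{Kah} N. Kahouadji, \emph{Construction of local conservation laws by generalized isometric embeddings of vector bundles}, arXiv:0804.2608.
\bibitem{BCG} R. L. Bryant, S. S. Chern, R. B. Gardner, H. L. Goldschmidt and P. A. Griffiths, \emph{Exterior Differential Systems}, Springer (1991).
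\bibitem{Strassen} V. Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. {\bf 52/53} (1983) 645.
\bibitem{LO} J. M. Landsberg and G. Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. {\bf 192} (2013) 569.
\bibitem{GR} M. L. Gromov and V. A. Rokhlin, \emph{Embeddings and immersions in Riemannian geometry}, Russian Math. Surveys {\bf 25}:5 (1970) 1.
\bibitem{MM1} M. D. Maia and E. M. Monte, \emph{The signature problem for embedded space-times}, arXiv:gr-qc/9501031.
\bibitem{PS} S. A. Paston and A. A. Sheykin, \emph{Embeddings for Schwarzschild metric: classification and new results}, arXiv:1202.1204.
\end{thebibliography}

\end{document}
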